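\documentclass{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Realizing monoids as endomorphisms of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

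\begin{abstract}
We classify the countable monoids that occur as the monoid of all nonconstant holomorphic self-maps of a Riemann surface: they are exactly the right cancellative ones. This extends Greenberg's realization theorem from automorphisms to endomorphisms. The Riemann surface can be chosen homeomorphic to any infinite-genus surface with self-similar end space, and there is a corresponding statement for countable categories. We also show that every countable right cancellative monoid with finitely many units occurs on every infinite-genus surface without planar ends. The proofs combine gluings along slits with a version of Myrberg's phenomenon, which we derive from the hyperbolicity of the symmetric square of a curve.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{endomorphism} of a connected Riemann surface $X$ is a nonconstant holomorphic map $X\to X$. The endomorphisms form a monoid $\End(X)$ under composition, whose group of units is the automorphism group $\Aut(X)$. For a closed surface of genus at least two, $\End(X)=\Aut(X)$ is finite. For open surfaces the two can be very different.

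It has long been known which countable groups occur as $\Aut(X)$: by a theorem of Greenberg~\cite{Greenberg}, all of them do. More recently, the influence of the topology of $X$ on $\Aut(X)$ has been worked out for surfaces of infinite genus without planar ends~\cite{APV,ARSVW}. This paper treats the realization problem for the whole monoid.

\begin{question}\label{q:main}
Which countable monoids $M$ are isomorphic to $\End(X)$ for some Riemann surface $X$? Which ones occur if $X$ is required to be homeomorphic to a given surface $S$?
\end{question}

There is one evident restriction. Endomorphisms are open maps, so the identity theorem shows that $f\circ h=g\circ h$ implies $f=g$. In other words, $\End(X)$ is \emph{right cancellative}. We prove that there is no other restriction, which answers the first half of Question~\ref{q:main}. We also answer the second half for all infinite-genus surfaces without planar ends, with the exception of one class, for which our answer is partial.

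\subsection{Statement of the results}

All surfaces are connected and orientable, and finite sets count as countable. We say that $M$ \emph{occurs on} $S$ if $M\cong\End(X)$ for a Riemann surface $X$ homeomorphic to $S$. We write $M^\times$ for the group of units of $M$ and $E(S)$ for the end space of $S$. The terms \emph{self-similar} and \emph{translatable} are recalled in Section~\ref{sec:top}. The model examples are the one-ended and the two-ended surface of infinite genus without planar ends, called the Loch Ness monster and Jacob's ladder.

\begin{theorem}\label{thm:main}
Let $S$ be a surface of infinite genus without planar ends, and let $M$ be a countable monoid.
\begin{enumerate}
\item Suppose that $E(S)$ is self-similar. Then $M$ occurs on $S$ if and only if $M$ is right cancellative.
\item Suppose that $E(S)$ is not self-similar and $S$ is not translatable. Then $M$ occurs on $S$ if and only if $M$ is right cancellative and $M^\times$ is finite.
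\item Suppose that $E(S)$ is not self-similar and $S$ is translatable. If $M$ occurs on $S$, then $M$ is right cancellative and $M^\times$ is virtually cyclic. If $M$ is right cancellative and $M^\times$ is finite, then $M$ occurs on $S$.
\end{enumerate}
In particular, a countable monoid is the endomorphism monoid of a Riemann surface if and only if it is right cancellative.
\end{theorem}

The theorem is assembled from two realization results. The first allows planar ends, and it prescribes the maps between many surfaces at once. A category is \emph{countable} if it has countably many morphisms. A morphism $s$ is an \emph{epimorphism} if $gs=g's$ implies $g=g'$.

\begin{theorem}\label{thm:categories}
Let $S$ be a surface of infinite genus with self-similar end space. Let $\cC$ be a countable category in which every morphism is an epimorphism. Then there are Riemann surfaces $X_c$ homeomorphic to $S$, one for each object $c$, and holomorphic maps $f_m\colon X_c\to X_{c'}$, one for each morphism $m\colon c\to c'$, with the following properties.
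\begin{enumerate}
\item The assignment $c\mapsto X_c$, $m\mapsto f_m$ is a functor.
\item Every nonconstant holomorphic map $X_c\to X_{c'}$ equals $f_m$ for exactly one $m\colon c\to c'$.
\item Each $f_m$ is locally injective, and it is injective if $m$ is a monomorphism.
\end{enumerate}
\end{theorem}

The hypothesis on $\cC$ is necessary, again by the identity theorem. The second result puts no condition on the end space, as long as all ends are non-planar.

\begin{theorem}\label{thm:finite}
Let $S$ be a surface of infinite genus without planar ends. Every countable right cancellative monoid with finitely many units occurs on $S$.
\end{theorem}

So the topology can restrict the units of $\End(X)$, but once there are only finitely many units, it does not restrict the rest of the monoid.

\subsection{Previous results}

Greenberg's theorem was reproved by Winkelmann~\cite{Winkelmann} and Allcock~\cite{Allcock}. Aougab, Patel and Vlamis~\cite{APV} showed that every countable group is an automorphism group on every infinite-genus surface with self-similar end space and no planar ends. They also found obstructions for the other end spaces. Artigiani, Randecker, Sadanand, Valdez and Weitze-Schmith\"usen~\cite{ARSVW} sharpened this to a trichotomy. These results concern invertible maps only. Already when $M$ is a group, Theorem~\ref{thm:main} says more, because it excludes all other holomorphic self-maps.

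Non-invertible self-maps have been studied individually, see for instance~\cite{MRR,FMT}. As for the algebraic structure, Eremenko~\cite{Eremenko} proved that among Riemann surfaces with a nonconstant bounded holomorphic function, the semigroup of all holomorphic self-maps determines the surface up to conformal or anticonformal equivalence. Such surfaces always have uncountably many endomorphisms, since they can be mapped into any of their coordinate discs. Our results describe the opposite regime. To the best of our knowledge, no classification of the countable monoids $\End(X)$ was known, even with no condition on the topology. Purely algebraic counterparts have been known for a long time, for integral domains~\cite{FriedSichler} and for fields~\cite{FriedKollar}.

\subsection{Applications}

Theorem~\ref{thm:categories} has the following consequences.

\begin{corollary}\label{cor:applications}
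Let $S$ be a surface of infinite genus with self-similar end space.
\begin{enumerate}
\item For every countable quasi-ordered set $(I,\le)$ there are Riemann surfaces $X_i$, $i\in I$, homeomorphic to $S$, such that $X_i$ embeds conformally in $X_j$ if $i\le j$, and every holomorphic map $X_i\to X_j$ is constant otherwise.
\item There is a Riemann surface $X$ homeomorphic to $S$ such that all endomorphisms of $X$ are injective, but $\End(X)$ does not embed in a group.
\end{enumerate}
\end{corollary}

For (1), view $I$ as a category with at most one morphism between two objects. For (2), use Malcev's countable cancellative monoid which does not embed in a group~\cite{Malcev}.

\subsection{Methods}

We glue sheets according to the Cayley graph of $M$. For groups, this is the approach of~\cite{Allcock,APV}, and of~\cite{PSV,ARSVW} in the setting of translation surfaces. From the latter two papers we take the device of merging ends by gluing along infinite families of slits. To prescribe an arbitrary end space, we use a variant of the end-grafting construction of Ram\'irez Maluendas and Randecker, see~\cite{Randecker,ARSVW}.

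In these constructions, unwanted symmetries are excluded by marking short geodesics or cone points. This does not work for endomorphisms, which may shrink curves, fold the surface, or send it into a small disc. Instead, we spread all our surfaces over one closed curve $Y$ of genus three. Myrberg~\cite{Myrberg} observed that a bounded holomorphic function cannot separate the sheets of a double cover with too many branch points. We prove the same for holomorphic maps to $Y$. It follows that every nonconstant map between our surfaces commutes with the projections to $Y$, and such maps can be listed by inspection.

Two further ingredients deal with non-invertible elements. A vertex of the Cayley graph may lack an incoming edge which its image has, and we make room for this edge by deleting a half-strip from the sheet. In Theorem~\ref{thm:finite}, we attach the ends of $S$ only to the sheets indexed by units, and the non-units fold these attachments away.

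\subsection{Open questions}

We do not settle the following case of Theorem~\ref{thm:main}(3).

\begin{question}
Let $S$ be translatable, without planar ends, and with $E(S)$ not self-similar. Which countable right cancellative monoids with an infinite virtually cyclic group of units occur on $S$?
\end{question}

Not all of them do. Suppose that $X$ is a Jacob's ladder and that $\tau\in\Aut(X)$ has infinite order. Since $X$ has two ends, $X/\langle\tau\rangle$ is a closed surface, of genus at least two. An endomorphism commuting with $\tau$ descends to an automorphism of this quotient, so it is invertible. Hence $\Z\times(\Z_{\ge0},+)$ does not occur on Jacob's ladder.

\subsection{Organization of the paper}

Section~\ref{sec:top} collects what we need about ends. In Section~\ref{sec:analytic} we introduce sheeted surfaces and prove the rigidity statement on which everything rests. Theorem~\ref{thm:categories} is proved in Section~\ref{sec:selfsimilar}, and Theorems~\ref{thm:finite} and~\ref{thm:main} in Section~\ref{sec:finite}.

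\section{Topological preliminaries}\label{sec:top}

The end space $E(S)$ is compact, metrizable and totally disconnected. The non-planar ends form a closed subset $E^g(S)$, which is nonempty exactly when the genus is infinite. We will recognize our surfaces by the following theorem.

\begin{theorem}[Ker\'ekj\'art\'o, Richards~\cite{Richards}]\label{thm:KR}
Two surfaces $S,S'$ of infinite genus are homeomorphic if and only if the pairs $(E(S),E^g(S))$ and $(E(S'),E^g(S'))$ are homeomorphic.
\end{theorem}

We repeatedly use that a surface stays connected when we remove a locally finite family of pairwise disjoint compact arcs.

\subsection{Self-similar end spaces}

Write $E=E(S)$ and $E^g=E^g(S)$. In this subsection a subset $A\subset E$ is always regarded as the pair $(A,A\cap E^g)$, and a \emph{copy} of $A$ is an open set homeomorphic to $A$ as a pair.

\begin{definition}[\cite{MannRafi}]
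The space $E$ is \emph{self-similar} if, in every finite partition of $E$ into clopen sets, some part contains a copy of $E$.
\end{definition}

The next lemma is a form of the radial symmetry of~\cite[Theorem~5.2]{APV}. We include the short proof.

\begin{lemma}\label{lem:radial}
Suppose that $S$ has infinite genus and $E$ is self-similar. Then there is $x\in E^g$ such that $E^*=E\setminus\{x\}$ is homeomorphic, as a pair, to $E^*\times\N$.
\end{lemma}

\begin{proof}
There is a point $x$ all of whose neighborhoods contain a copy of $E$. Otherwise, compactness would give a clopen partition contradicting self-similarity. Since $E^g$ is closed and nonempty, $x\in E^g$.

Let $A\subset E^*$ be compact and open, and let $O$ be a neighborhood of $x$. We claim that $O\setminus\{x\}$ contains a copy of $A$. Take a homeomorphism $h$ from $E$ onto a copy in $O$. If $x\notin h(A)$, we are done. If $x\in h(A)$, then $h(E\setminus A)\subset O\setminus\{x\}$. The set $E\setminus A$ is a neighborhood of $x$, so it contains a copy of $E$, and hence one of $A$. This proves the claim.

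Applying the claim finitely many times, we see that every compact open subset of $E^*\times\N$ has a copy in $E^*$ outside any given compact set. The same statement with the two spaces exchanged is clear. So a homeomorphism between compact open subsets of the two spaces can be extended to any larger compact open subset of either one. A back-and-forth argument along two exhaustions finishes the proof.
\end{proof}

\subsection{Translatable surfaces}

Following~\cite{SC,ARSVW}, call $S$ \emph{translatable} if it has a homeomorphism $h$ and two distinct ends $e_\pm$ such that $h^n(\alpha)$ converges to $e_\pm$ as $n\to\pm\infty$, for every closed curve $\alpha$. Automorphisms of a Riemann surface of infinite genus are isometries of its complete hyperbolic metric. Therefore~\cite[Theorem~1.3]{ARSVW}, which builds on~\cite{APV}, gives the following.

\begin{theorem}\label{thm:units}
Let $X$ be a Riemann surface of infinite genus without planar ends, such that $E(X)$ is not self-similar. Then $\Aut(X)$ is virtually cyclic. If $X$ is not translatable, then $\Aut(X)$ is finite.
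\end{theorem}

\section{Analytic preliminaries: surfaces spread over a curve}\label{sec:analytic}

\subsection{The base curve}

Fix a closed Riemann surface $Y$ of genus three with trivial automorphism group. A general curve of genus three has this property. We use three facts about $Y$.
\begin{enumerate}
\item[(Y1)] The only nonconstant holomorphic map $Y\to Y$ is the identity, by the Riemann--Hurwitz formula.
\item[(Y2)] Every holomorphic map from a punctured disc to $Y$ extends over the puncture, by Picard's theorem.
\item[(Y3)] The symmetric square $Y^{(2)}$, a smooth projective surface, is Kobayashi hyperbolic.
\end{enumerate}
For (Y3), Shiffman and Zaidenberg~\cite{SZ} show that the symmetric square of a curve of genus at least three is hyperbolic exactly when the curve is neither hyperelliptic nor bielliptic. Our curve is neither, because it has no involution. Since $Y^{(2)}$ is compact, for any Hermitian metric on it there is a constant $C$ such that
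\begin{equation}\label{eq:schwarz}
\|h'(z)\|\le \frac{C}{1-|z|^2}
\end{equation}
for all holomorphic maps $h\colon\D\to Y^{(2)}$ from the unit disc, see~\cite{Brody}.

\subsection{Double covers with many branch points}

\begin{definition}
Let $D$ be a domain conformally equivalent to $\D$. A closed discrete set $B\subset D$ is \emph{thick} if there is a conformal map $\beta\colon D\to\D$ such that
\[
\limsup_{r\to1}\ (1-r)^2\cdot\#\{b\in B:|\beta(b)|\le r\}>0 .
\]
\end{definition}

\begin{lemma}\label{lem:myrberg}
Let $q\colon\widehat D\to D$ be a two-sheeted branched covering with a thick set of branch values. Then every holomorphic map $F\colon\widehat D\to Y$ has the form $\varphi\circ q$ with $\varphi\colon D\to Y$ holomorphic.
\end{lemma}

\begin{proof}
We may take $D=\D$. Sending $z$ to the unordered pair of values of $F$ on $q^{-1}(z)$ defines a holomorphic map $h\colon\D\to Y^{(2)}$. It takes every branch value into the diagonal divisor $\Delta$. It suffices to prove that $h(\D)\subset\Delta$, so assume the contrary.

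Choose a section $\sigma$ of $\mathcal O(\Delta)$ with divisor $\Delta$, and a smooth Hermitian metric on $\mathcal O(\Delta)$ with $|\sigma|\le1$. Locally, $\log|\sigma\circ h|$ is the logarithm of the modulus of a holomorphic function plus the pullback of a smooth potential for the curvature form. By~\eqref{eq:schwarz}, the Laplacian of the second term is $O((1-|z|^2)^{-2})$, uniformly on $\D$. The Laplacian of $-\log(1-|z|^2)$ is $4(1-|z|^2)^{-2}$. Hence, for large $A$,
\[
u(z)=\log|\sigma(h(z))|-A\log(1-|z|^2)
\]
is subharmonic and not identically $-\infty$. Its Riesz measure has mass at least $1$ at each branch value.

Let $n(r)$ be the number of branch values in $|z|\le r$, and let $\mu(r)$ be the mean of $u$ on $|z|=r$, which is finite. For $1/2\le r<1$ and $\rho=(1+r)/2$, Jensen's formula gives
\[
\frac{1-r}{2}\,n(r)\le\int_{1/2}^{\rho}\frac{n(t)}{t}\,dt\le\mu(\rho)-\mu(1/2)\le -A\log(1-\rho^2)-\mu(1/2).
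\]
Thus $(1-r)^2n(r)\to0$, which contradicts thickness.
\end{proof}

\subsection{Sheeted surfaces}

Fix $p\in Y$ and put $Y^*=Y\setminus\{p\}$. Fix a holomorphic coordinate $w$ identifying a punctured neighborhood of $p$ with $\{|w|>1\}\subset\C$. A \emph{slit} is a compact horizontal segment of positive length in this coordinate.

Suppose we are given the following data:
\begin{itemize}
\item countably many \emph{sheets}, each a copy of a connected open subset of $Y$;
\item in each sheet, a locally finite family of pairwise disjoint slits;
\item a pairing of all these slits, in which paired slits lie in different sheets and over the same segment of $Y$.
\end{itemize}
Cut each sheet along its slits. For each pair of slits, glue the upper bank of each to the lower bank of the other. If the result $X$ is connected, we call it a \emph{sheeted surface}. It is a Riemann surface with a holomorphic projection $\pi\colon X\to Y$, whose critical points are the endpoints of the slits.

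For a sheet $V$, let $V^\circ\subset X$ be the complement of its slits. These sets are open, connected and pairwise disjoint, their union is dense, and $\pi$ is injective on each. The closure of $V^\circ$ in $X$ is obtained by adding the banks of the slits of $V$, and these closures form a locally finite cover of $X$. A map from a subset of one sheet to another sheet is \emph{tautological} if it commutes with the projections to $Y$.

\begin{lemma}\label{lem:oneend}
Let $X$ be a sheeted surface with at least two sheets, each of which has exactly one end. Call two sheets adjacent if they are glued along infinitely many slits. If the adjacency graph is connected, then $X$ is a Loch Ness monster.
\end{lemma}

\begin{proof}
Take $n$ slits joining two adjacent sheets. In one of the sheets, draw small loops around $n-1$ of them. The union of these loops does not separate $X$. As $n$ is arbitrary, $X$ has infinite genus.

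Let $K\subset X$ be compact. It meets the closure of $V^\circ$ for only finitely many sheets $V$. For each of these, project that part of $K$ to $V$. Add the slits which meet it, and then add all relatively compact components of the complement. We get a compact set $K_V\subset V$ with connected complement, and every slit of $V$ lies in $K_V$ or misses it. Put $K_V=\varnothing$ for all other sheets.

Together, the sets $K_V$ define a compact set $K'\supset K$ in $X$ which meets only finitely many slits. Each set $V^\circ\setminus K'$ is connected, and any two adjacent sheets are joined along a slit disjoint from $K'$. Hence $X\setminus K'$ is connected, and $X$ has one end.
\end{proof}

\subsection{Caps and rigidity}

We write $R(a,b)$ for the half-strip $\{\Re w>3,\ a<\Im w<b\}$. Put $P_0=R(1,2)$. In $P_0$ we fix pairwise disjoint \emph{standard slits}, locally finite in $Y^*$, whose endpoints form a thick subset of $P_0$. To obtain them, choose a conformal map $\beta\colon P_0\to\D$ and disjoint closed discs $d_k\subset P_0$ with $\Re w>k$ on $d_k$. Then place at least $(1-\max_{d_k}|\beta|)^{-2}$ slits in $d_k$. Let $\Lambda$ be the union of the standard slits.

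\begin{definition}
A \emph{cap} of a sheeted surface is a sheet equal to $Y^*$ whose slits are exactly the standard slits, all of them paired with slits of one other sheet. A sheeted surface is \emph{admissible} if
\begin{enumerate}
\item every sheet contains $P_0$ or is disjoint from it, and every slit meeting $P_0$ is standard;
\item every sheet other than a cap has a slit disjoint from $P_0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:rigid}
Let $X$ and $X'$ be admissible sheeted surfaces, let $N$ be a cap of $X$, and let $f\colon X\to X'$ be a nonconstant holomorphic map. Then there is a cap $N'$ of $X'$ such that $f$ restricts to the tautological map $N^\circ\to N'^\circ$. The map $f$ is determined by $N'$.
\end{proposition}

\begin{proof}
Let $\pi'$ be the projection of $X'$, and put $F=\pi'\circ f$. Over $P_0$, the cap $N$ and the sheet glued to it form a two-sheeted branched covering with a thick set of branch values. By Lemma~\ref{lem:myrberg}, $F$ descends to $P_0$ on this covering. So $F|_{N^\circ}$, viewed as a map on $O=Y^*\setminus\Lambda$, extends across $\Lambda$ to a holomorphic map $Y^*\to Y$. It is nonconstant because $f$ and $\pi'$ are. By (Y2) and (Y1), it is the inclusion.

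Identifying $N^\circ$ with $O$, we conclude that $f|_{N^\circ}$ is a holomorphic section $s\colon O\to X'$ of $\pi'$. Its image is open, so it meets $V^\circ$ for some sheet $V$ of $X'$. By condition (1) of admissibility, $O\cap\pi'(V^\circ)$ arises from $V\setminus\{p\}$ by removing a locally finite family of disjoint slits, so it is connected. The section $s$ and the inverse of $\pi'|_{V^\circ}$ agree on an open subset of this set, hence on all of it.

Suppose that $V$ is not a cap. Then it has a slit with an endpoint $e\in O$. By continuity, $s(e)$ is a critical point of $\pi'$. This is impossible, since $\pi'\circ s$ is the identity. Therefore $V$ is a cap $N'$. The last assertion follows from the identity theorem.
\end{proof}

\section{Proof of the result regarding self-similar end spaces}\label{sec:selfsimilar}

In this section we prove Theorem~\ref{thm:categories}. We first carry out the construction on the Loch Ness monster, and then adjust the ends.

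\subsection{The basic construction}\label{ssec:basic}

For $j\ge1$, consider the half-strip
\[
T_j=\{\Re w>2,\ 10j<\Im w<10j+9\}
\]
and, inside it, the three half-strips
\[
P_j^+=R(10j+1,10j+2),\qquad P_j^-=R(10j+3,10j+4),\qquad Q_j=R(10j+5,10j+8).
\]
We call $P_j^\pm$ the \emph{ports} with label $j$. On the midline of each port, fix the slits given by $2k\le\Re w\le2k+1$ for $k\ge2$. The closures of the ports are pairwise disjoint and locally finite in $Y^*$.

\subsubsection*{Blueprint}
Choose a sequence $(s_j)_{j\ge1}$ of morphisms of $\cC$ in which every morphism appears infinitely often. Fix an object $c$. The vertices of our graph are the morphisms $g$ with target $c$. There is an edge with label $j$ from $g$ to $gs_j$ whenever this composition is defined.

We call $j$ \emph{outgoing} at $g$ if $gs_j$ is defined, and \emph{incoming} at $g$ if $g=g's_j$ for some $g'$. In the second case $g'$ is unique, because $s_j$ is an epimorphism. So each vertex has at most one outgoing and at most one incoming edge with a given label.

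\subsubsection*{Sheets}
There are three kinds of sheets.
\begin{itemize}
\item For each vertex $g$, the \emph{vertex sheet} $V_g$ is obtained from $Y^*$ by deleting $\overline{P_j^+}$ for all $j$ that are not outgoing at $g$, and $\overline{P_j^-}$ for all $j$ that are not incoming at $g$. It carries the standard slits and the slits of all remaining ports.
\item For each vertex $g$, the sheet $N_g$ is a copy of $Y^*$ with the standard slits.
\item For each vertex $g$ and each $j$ outgoing at $g$, the \emph{edge sheet} $B_{g,j}$ is a copy of $T_j$ with the slits of both its ports.
\end{itemize}

\subsubsection*{Gluings}
Glue $N_g$ to $V_g$ along the standard slits. Glue $B_{g,j}$ to $V_g$ along the slits of $P_j^+$, and to $V_{gs_j}$ along the slits of $P_j^-$. By the uniqueness of incoming edges, every slit is used exactly once. Every vertex $g$ is joined to the vertex $1_c$ by an edge, since $g=s_j$ for some $j$. So we obtain a sheeted surface $L_c$. It is admissible, and its caps are the $N_g$.

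\begin{lemma}\label{lem:LN}
$L_c$ is a Loch Ness monster.
\end{lemma}

\begin{proof}
Caps and edge sheets have one end. Removing a locally finite family of our closed half-strips from $\C$ leaves a simply connected domain. A vertex sheet arises from such a domain by replacing the unit disc with a compact surface, so it also has one end. All gluings are along infinitely many slits, and Lemma~\ref{lem:oneend} applies.
\end{proof}

\subsubsection*{The maps}
Let $m\colon c\to c'$ be a morphism. The vertices $g$ and $mg$ have the same outgoing labels, and every label incoming at $g$ is incoming at $mg$. Thus $V_g\subset V_{mg}$ as subsets of $Y$. The slits of $V_{mg}$ which are not slits of $V_g$ lie in ports that were deleted from $V_g$. Moreover, $m(gs_j)=(mg)s_j$. Therefore the tautological maps
\[
V_g\to V_{mg},\qquad N_g\to N_{mg},\qquad B_{g,j}\to B_{mg,j}
\]
are compatible with the gluings. They define a locally injective holomorphic map $f_m\colon L_c\to L_{c'}$, and $m\mapsto f_m$ is a functor. If $m$ is a monomorphism, then $f_m$ sends different sheets to different sheets, and it is injective.

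\subsection{Adjusting the ends}

Let $x$ and $E^*$ be given by Lemma~\ref{lem:radial} for the surface $S$. Embed $E(S)$ in the interval $[4,\infty]$ so that $x$ goes to $\infty$. This gives, on the midline of each $Q_j$, closed subsets $A_j^g\subset A_j$ of $Y^*$ with
\[
(A_j,A_j^g)\cong(E^*,E^*\cap E^g(S)).
\]
Choose pairwise disjoint slits in $Q_j$, off the midline, which are locally finite in $T_j\setminus A_j^g$ and such that every neighborhood of every point of $A_j^g$ contains one of them.

Now change every edge sheet $B_{g,j}$ as follows. Remove $A_j$ from it. Then, along each of the newly chosen slits, glue in a separate copy of the closed surface $Y$, carrying only that slit. Call the result $X_c$.

The surface $X_c$ is again an admissible sheeted surface with caps $N_g$. The change made to an edge sheet depends only on its label. So the $f_m$ induce maps $X_c\to X_{c'}$, which we still call $f_m$. They satisfy parts (1) and (3) of Theorem~\ref{thm:categories}.

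\begin{lemma}\label{lem:maps}
Every nonconstant holomorphic map $f\colon X_c\to X_{c'}$ equals $f_m$ for exactly one $m\colon c\to c'$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:rigid}, $f$ maps $N_{1_c}^\circ$ tautologically onto $N_m^\circ$ for a unique morphism $m\colon d\to c'$. If $d=c$, then $f_m$ does the same, and hence $f=f_m$. It remains to rule out $d\ne c$.

The part of $N_{1_c}\cup V_{1_c}$ over $P_0$ is connected. By the identity theorem, $f$ maps it tautologically onto the part of $N_m\cup V_m$ over $P_0$. Let $\Omega$ be the complement in $Y^*$ of $\Lambda$ and of the closures of all ports. It is connected and lies in every vertex sheet. So $f$ maps the copy of $\Omega$ in $V_{1_c}$ tautologically to the copy in $V_m$.

Choose $j$ with $s_j=1_c$. If $d\ne c$, then $j$ is outgoing at $1_c$ but not at $m$. Take points of $\Omega$ converging to a point $z\in\partial P_j^+$ in $Y^*$. Their copies in $V_{1_c}^\circ$ converge in $X_c$. Their images under $f$ then converge to a point over $z$ in the closure of $V_m^\circ$. There is no such point, because $z\notin V_m$.
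\end{proof}

\begin{lemma}\label{lem:topology}
$X_c$ is homeomorphic to $S$.
\end{lemma}

\begin{proof}
Let $A\subset L_c$ be the union of the copies of the sets $A_j$ in all edge sheets, and define $A^g$ in the same way. The set $A$ is closed and totally disconnected. There are countably infinitely many edge sheets, and they form a locally finite family. By Lemma~\ref{lem:radial}, we get
\[
(A,A^g)\cong(E^*,E^*\cap E^g(S)).
\]
By Lemma~\ref{lem:LN}, the end space of $L_c\setminus A$ is the one-point compactification $A\cup\{\infty\}$, and $\infty$ is the only non-planar end.

Gluing in a copy of $Y$ along one slit is a connected sum with $Y$. We perform a locally finite family of such sums on $L_c\setminus A$. This does not change the end space, and the points of $A$ which become non-planar are exactly those of $A^g$. Therefore
\[
(E(X_c),E^g(X_c))\cong(A\cup\{\infty\},A^g\cup\{\infty\})\cong(E(S),E^g(S)),
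\]
where $\infty$ corresponds to $x$. Now apply Theorem~\ref{thm:KR}.
\end{proof}

Lemmas~\ref{lem:maps} and~\ref{lem:topology} complete the proof of Theorem~\ref{thm:categories}.\qed

\section{Proof of the results regarding arbitrary end spaces}\label{sec:finite}

\subsection{Proof of Theorem~\ref{thm:finite}}

Let $M$ be countable and right cancellative, and suppose that $U=M^\times$ is finite. If $ab=1$, then $bab=b$, and cancelling $b$ on the right gives $ba=1$. It follows that if $m$ is not a unit, then neither is $mg$, for any $g\in M$.

Regard $M$ as a category with one object. Let $L$ and $f_m\colon L\to L$ be the Loch Ness monster and the maps of Section~\ref{ssec:basic}. If $m\notin U$, then $f_m(L)$ lies in the closures of sheets indexed by non-units. In particular,
\begin{equation}\label{eq:avoid}
f_m(L)\cap V_u^\circ=\varnothing\qquad\text{for all } m\notin U,\ u\in U .
\end{equation}

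\subsubsection*{Blueprint}
Choose clopen partitions $\mathcal P_0=\{E(S)\},\mathcal P_1,\mathcal P_2,\dots$ of $E(S)$ which together separate points, and such that each arises from the previous one by splitting one cell in two. The sequence is finite if $E(S)$ is finite. Number the cells of $\mathcal P_k$ by $0,\dots,k$ as follows. The cell of $\mathcal P_{k-1}$ which is split has some number $a(k)<k$, its two halves get the numbers $a(k)$ and $k$, and the other cells keep their numbers. Then
\begin{equation}\label{eq:limit}
E(S)\cong\varprojlim\,\{0,\dots,k\},
\end{equation}
where the map from $\{0,\dots,k\}$ to $\{0,\dots,k-1\}$ sends $k$ to $a(k)$ and fixes the other elements. Our blueprint is the tree in which $a(k)$ is the parent of $k$.

\subsubsection*{Vertex surfaces}
Choose a finite set $J$ of labels with $\{s_j:j\in J\}=U$. Let $H$ be the quadrant $\{\Re w>2,\ \Im w>10\}$ with the closures of all ports $P_j^\pm$, $j\notin J$, deleted. This is a simply connected domain which contains $Q_1$, is disjoint from $P_0$, and lies in $V_u$ for every $u\in U$.

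Let $W\subset L$ consist of the parts over $H$ of the sheets $V_u$, $u\in U$, together with the edge sheets $B_{u,j}$, $u\in U$, $j\in J$. All slits in these pieces are paired with one another, so $W$ is an open subset of $L$ and is itself a sheeted surface. It is invariant under $f_u$ for $u\in U$, and it has no caps. By Lemma~\ref{lem:oneend}, it is a Loch Ness monster. Put $W_0=L$, and let $W_k$ be a copy of $W$ for each $k\ge1$ in the blueprint.

\subsubsection*{Gluings}
We choose inductively, for all $k\ge1$, slits $\tau_k\subset Q_1$ and compact sets $C_k\subset L$, $C_k'\subset W$. Start with $C_0=C_0'=\varnothing$. Take $\tau_k$ in $\{\Re w>k\}$ and disjoint from $\pi(C_{k-1}\cup C_{k-1}')$, which is a compact subset of $Y^*$. Let $\widetilde\tau_k\subset W$ be the union of the copies of $\tau_k$ in the sheets $V_u$, $u\in U$. It is compact because $U$ is finite. Since $L$ and $W$ have one end, we can choose $C_k$ and $C_k'$ with connected complements, containing $\widetilde\tau_k$ and their predecessors in their interiors. We take them large enough to exhaust $L$ and $W$. Note that $C_k$ and $C_k'$ contain $\widetilde\tau_l$ for $l\le k$ and miss $\widetilde\tau_l$ for $l>k$.

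For each $k\ge1$ in the blueprint, glue $W_k$ to $W_{a(k)}$ along $\widetilde\tau_k$, pairing the two slits that belong to the same $u\in U$. The result is an admissible sheeted surface $X$. Its caps are the sheets $N_g$, $g\in M$, of $W_0$.

\begin{lemma}
$\End(X)$ is isomorphic to $M$.
\end{lemma}

\begin{proof}
The inclusions $W_k\to L$ are compatible with the gluings, so they define a holomorphic folding map $\psi\colon X\to L$. Let $L'$ be the complement in $L$ of the sets $\widetilde\tau_k$, and let $\iota\colon L'\to X$ be its inclusion as a subset of $W_0$.

For $u\in U$, the map $f_u$ acts on every $W_k$ and respects the gluings. This defines an automorphism $\widetilde f_u$ of $X$. For $m\notin U$, we have $f_m(L)\subset L'$ by~\eqref{eq:avoid}, so we can define
\[
\widetilde f_m=\iota\circ f_m\circ\psi .
\]
In both cases, $\widetilde f_m$ maps each $N_g^\circ$ tautologically onto $N_{mg}^\circ$. By the identity theorem, $m\mapsto\widetilde f_m$ is a homomorphism $M\to\End(X)$. It is injective because $\widetilde f_m(N_1^\circ)=N_m^\circ$, and it is surjective by Proposition~\ref{prop:rigid}.
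\end{proof}

\begin{lemma}
$X$ is homeomorphic to $S$.
\end{lemma}

\begin{proof}
Let $K_k\subset X$ be the union of $C_k\subset W_0$ and of the copies of $C_k'$ in those $W_i$ with $1\le i\le k$. These compact sets exhaust $X$.

All gluings between two pieces with indices at most $k$ take place inside $K_k$. A piece $W_l$ with $l>k$ is disjoint from $K_k$, and it is attached to its parent outside $K_k$. Hence the components of $X\setminus K_k$ correspond to the vertices $i\le k$ of the blueprint. The $i$-th component consists of $W_i\setminus K_k$ and of all $W_l$, $l>k$, whose nearest ancestor in $\{0,\dots,k\}$ is $i$. Each component has infinite genus.

For $i<k$, the $i$-th component of $X\setminus K_k$ lies in the $i$-th component of $X\setminus K_{k-1}$. The $k$-th component, if there is one, lies in the $a(k)$-th. So $E(X)$ is the inverse limit in~\eqref{eq:limit}, and all ends of $X$ are non-planar. Theorem~\ref{thm:KR} now applies.
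\end{proof}

These two lemmas prove Theorem~\ref{thm:finite}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Every monoid $\End(X)$ is right cancellative, and its group of units is $\Aut(X)$. Together with Theorem~\ref{thm:units}, this gives the necessary conditions in all three cases. In case (1), sufficiency is Theorem~\ref{thm:categories} for a category with one object. In cases (2) and (3), it is Theorem~\ref{thm:finite}. The final assertion follows by applying (1) to the Loch Ness monster.\qed

\end{document}
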